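\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\del}{\backslash}
\newcommand{\Hl}{\mathcal{H}_\ell}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}

\begin{document}

\title[Hereditarily $\Theta_3$-closed Matroids]{A structure theorem for hereditarily $\Theta_3$-closed matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crenshaw and Oxley showed that the binary matroids whose theta-graphs are all complete are assembled from circuits, complete graphs, and projective geometries. We impose the same condition on every contraction, which changes nothing in the binary case, and prove a structure theorem over every finite field. More generally, the theorem holds whenever a line and its dual are excluded as minors. Each such matroid has a tree decomposition along separations of bounded order, and each highly connected piece becomes a projective geometry or a Dowling geometry over a group of odd order when a modular flat of bounded rank is contracted. Over a fixed finite field, there are boundedly many highly connected examples of each large rank. Over $GF(3)$, there are exactly four.
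\end{abstract}

\maketitle

\section{Introduction}

Crenshaw and Oxley~\cite{CO} carried a connectivity condition of Jamison and Mulder from graphs to matroids. A \emph{theta-graph} of a matroid $M$ is a restriction that arises from $U_{1,3}$ by series extensions, and its three series classes are its \emph{arcs}. It is \emph{complete} if some non-loop element of $M$ lies in the closure of each arc, and $M$ is \emph{$\Theta_3$-closed} if all of its theta-graphs are complete. Extending Jamison and Mulder's theorem for graphs, they proved the following.

\begin{theorem}
\label{COtheorem}
The binary $\Theta_3$-closed matroids are exactly the matroids obtained from circuits, cycle matroids of complete graphs, and binary projective geometries by direct sums and parallel connections.
\end{theorem}

This paper determines the corresponding structure over every finite field, and also for many non-representable matroids. Call $M$ \emph{hereditarily $\Theta_3$-closed} if $M/C$ is $\Theta_3$-closed for all $C\subseteq E(M)$. Every binary $\Theta_3$-closed matroid has this property~\cite[Proposition~2.1]{CO}. Over larger fields it has to be assumed, since a matroid as complicated as the dual of $PG(r-1,3)$ has no theta-graphs at all. For $\ell\geq2$, let $\Hl$ be the class of hereditarily $\Theta_3$-closed matroids with no minor isomorphic to $U_{2,\ell+2}$ or $U_{\ell,\ell+2}$. Thus $\mathcal{H}_q$ contains all the $GF(q)$-representable hereditarily $\Theta_3$-closed matroids.

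Unexplained notation is that of~\cite{oxley}. In particular, $\lambda(A)=r(A)+r(E-A)-r(M)$. A \emph{clique} of $M$ is a restriction isomorphic to the cycle matroid of a complete graph. A matroid $N$ is a \emph{$k$-geometry} if it has a spanning clique and a modular flat $X$ of rank at most $k$ such that $\si(N/X)$ is a projective geometry over a finite field or a Dowling geometry $Q_r(\Gamma)$ with $|\Gamma|$ odd. The trivial group gives $M(K_{r+1})$. A \emph{decomposition tree} for $M$ is a tree whose set of leaves is $E(M)$. The \emph{branches} at an internal vertex $t$ are the sets of elements in the components that remain when $t$ is deleted. Our main result is the following.

\begin{theorem}
\label{main}
For each $\ell\geq2$, there is an integer $k$ such that every matroid $M$ in $\Hl$ with at least two elements has a decomposition tree in which
\begin{itemize}
\item[(i)] $\lambda_M(A)\leq k$ for every branch $A$; and
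\item[(ii)] for each vertex $t$ of degree exceeding three, $M$ has a flat $F$ such that $M|F$ is a $k$-geometry and $\lambda_{M/F}(U-F)\leq k$ for every union $U$ of branches at $t$.
\end{itemize}
\end{theorem}

If no vertex has degree exceeding three, then $M$ has branch-width at most $k+1$. So $k$-geometries are the only source of high connectivity in $\Hl$. When $M$ is itself highly connected, no decomposition is needed.

\begin{theorem}
\label{highconn}
For each $\ell\geq2$, there is an integer $k$ such that every vertically $k$-connected member of $\Hl$ of rank at least $k$ is a $k$-geometry.
\end{theorem}

Over a finite field, more can be said. Let $M^+(K_n)$ be obtained from $M(K_n)$ by adding an element $p$ freely to the line spanned by a triangle.

\begin{theorem}
\label{fields}
For each prime power $q$, there is an integer $k$ such that, for all $r\geq k$, there are at most $k$ non-isomorphic simple rank-$r$ matroids that are $GF(q)$-representable, vertically $k$-connected, and hereditarily $\Theta_3$-closed. For $q=3$, these matroids are exactly
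\[
M(K_{r+1}),\quad M^+(K_{r+1}),\quad \si(M^+(K_{r+2})/p),\quad\text{and}\quad PG(r-1,3).
\]
\end{theorem}

Unlike Theorem~\ref{COtheorem}, Theorem~\ref{main} is not an exact characterization, and we do not estimate $k$. But every projective geometry and every Dowling geometry over a group of odd order does occur, and none of the hypotheses can be dropped; see Section~\ref{prelims}.

The hereditary condition has older roots. It says that each contraction satisfies the three-lines property that Ingleton and Main~\cite{IM} found in full algebraic matroids. It is implied by the double circuit property of Dress and Lov\'asz~\cite{DL}, which yields a min-max theorem for matroid matching. By~\cite{HK}, it is therefore implied by pseudomodularity, in the sense of Bj\"orner and Lov\'asz~\cite{BL}. Hence our theorems apply to both of these classes. Earlier work on them, most recently~\cite{JNS}, supplies examples and relations between the properties; we know of no previous structure theorem beyond Theorem~\ref{COtheorem}. Projective and Dowling geometries are also the outcomes in Kahn and Kung's classifications of varieties~\cite{KK1} and of modularly complemented lattices~\cite{KK2}. Those results start from universal models or modular hyperplanes, whereas most of our work goes into producing modular hyperplanes. Geelen and Nelson~\cite{GN2} described matroids with a spanning clique or projective geometry up to bounded perturbation; here we must also find the spanning clique.

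Section~\ref{prelims} contains examples and the tools for building cliques. Matroids with a spanning clique are treated in Section~\ref{spanning}. Section~\ref{enlarging} shows when a clique can be enlarged, and Section~\ref{mainsec} completes the proofs of the three theorems.

\section{Preliminaries}
\label{prelims}

We identify a restriction with its ground set, write $A$ for $A-C$ when working in $M/C$, and regard a non-loop as parallel to itself. A clique $K$ comes with a vertex set, $uv$ denotes its edge joining $u$ and $v$, and $K[U]$ is its subclique on $U$. A \emph{star} of $K$ is the set of all edges at one vertex.

Recall that $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. By submodularity, $\cl(X)\cap\cl(Y)$ has rank at most $\sqcap(X,Y)$. A hyperplane is modular exactly when it meets every line in a point, and intersections of modular flats are modular~\cite[Section~6.9]{oxley}. We also use Kung's bound~\cite{kung}: a rank-$t$ matroid with no $U_{2,\ell+2}$-minor has fewer than $\ell^t$ points.

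A \emph{pencil} is a triple $(A_1,A_2,A_3)$ of sets such that $\sqcap(A_i,A_j)=1$ for all distinct $i$ and $j$, and
\[
r(A_1\cup A_2\cup A_3)=r(A_1)+r(A_2)+r(A_3)-2.
\]
A \emph{centre} of the pencil is a non-loop that lies in the closure of each $A_i$. For $\{h,i,j\}=\{1,2,3\}$, submodularity gives
\begin{equation}
\label{two}
\cl(A_h\cup A_i)\cap\cl(A_h\cup A_j)=\cl(A_h).
\end{equation}
In particular, a non-loop in the closures of two of the sets is a centre.

\begin{proposition}
\label{pencils}
Let $M$ be a matroid.
\begin{itemize}
\item[(i)] $M$ is $\Theta_3$-closed if and only if every pencil of $M$ has a centre.
\item[(ii)] $M$ is hereditarily $\Theta_3$-closed if and only if, in each contraction of $M$, any three lines that are pairwise coplanar but not coplanar have a common point.
\end{itemize}
\end{proposition}

\begin{proof}
The arcs of a theta-graph form a pencil. Conversely, take a pencil with no centre and replace each $A_i$ by a basis for it. These bases are disjoint. The dual of the restriction to their union has rank two. In it, each $A_i$ has rank one and each $A_i\cup A_j$ has rank two. Deleting the coloops of the restriction therefore leaves a theta-graph with one arc inside each $A_i$, and this theta-graph is incomplete. Thus (i) holds.

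For the non-trivial direction of (ii), choose a contraction $N$ and a pencil of $N$ with no centre so that $\sum r(A_i)$ is minimum. We may assume that the $A_i$ are the arcs of a theta-graph. Each has at least two elements. Suppose $|A_1|\geq3$, and take $a\in A_1$. The pencil $(A_1-a,A_2,A_3)$ of $N/a$ has a centre $e$. As $a\notin\cl(A_2\cup A_3)$, the triple $(\{a,e\},A_2,A_3)$ is a pencil of $N$. By minimality it has a centre, which lies in $\cl(A_2)\cap\cl(A_3)$, a contradiction. Hence each $A_i$ spans a line.
\end{proof}

A \emph{double circuit} is a union of circuits that has nullity two. The \emph{double circuit property} requires that, when a double circuit contains exactly $t$ circuits, their closures meet in a flat of rank at least $t-2$.

\begin{corollary}
A matroid with the double circuit property is hereditarily $\Theta_3$-closed.
\end{corollary}

\begin{proof}
By (\ref{two}), the case $t=3$ says that theta-graphs are complete. So it suffices to show that the property passes to $M/c$ for a non-loop $c$. Let $D$ be a double circuit of $M/c$ with $t$ circuits. One of $D$ and $D\cup c$ is a double circuit of $M$. Either it has $t+1$ circuits, or it has $t$ circuits and one of them does not span $c$. In both cases, the intersection of their closures has rank at least $t-2$ in $M/c$.
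\end{proof}

Projective geometries are modular, so they are hereditarily $\Theta_3$-closed. The next two results give further examples.

\begin{proposition}
\label{dowling}
For $r\geq4$, the Dowling geometry $Q_r(\Gamma)$ is hereditarily $\Theta_3$-closed if and only if $|\Gamma|$ is odd.
\end{proposition}

\begin{proof}
Contractions of $Q_r(\Gamma)$ simplify to Dowling geometries over $\Gamma$, so we need only decide when a Dowling geometry has a pencil of three pairwise disjoint lines. Each line of such a pencil lies in two planes in each of which it misses another line. These planes are connected. In the usual gain graph, each is therefore a balanced $K_4$ or a copy of $Q_3(\Gamma)$ on three vertices.

A line through two joints is modular. A balanced triangle lies in just one plane of the second type and is modular in each plane of the first type. A line consisting of a joint and a non-incident edge lies in just one connected plane. Hence each of our lines consists of two disjoint edges, and any two of the lines form a balanced $4$-cycle. So they are the three perfect matchings on a vertex set $\{1,2,3,4\}$. Switch so that $12$, $34$, $13$, and $24$ have identity gain. Let the remaining edges have gain $g$ from $1$ to $4$, and gain $h$ from $2$ to $3$. The other two $4$-cycles are balanced exactly when $h=g=h^{-1}$. The three lines are then non-coplanar exactly when $g\neq1$. Thus the pencil exists if and only if $\Gamma$ has an element of order two.
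\end{proof}

Principal extensions were considered for pseudomodular lattices in~\cite{BL}. They also preserve our weaker property.

\begin{proposition}
\label{principal}
Let $M^+$ be obtained from a hereditarily $\Theta_3$-closed matroid $M$ by adding $p$ freely to a flat $L$. Then $M^+$ is hereditarily $\Theta_3$-closed.
\end{proposition}

\begin{proof}
For $C\subseteq E(M)$, the matroid $M^+/C$ is a principal extension of $M/C$. By Proposition~\ref{pencils}, it is enough to complete each theta-graph of $M^+$ or $M^+/p$ whose arcs $A_1,A_2,A_3$ have size two. In $M^+$, we may assume that $A_3=\{p,a\}$. Then $A_1\cup a$ and $A_2\cup a$ span $L$, so $L\subseteq\cl(A_3)$ by (\ref{two}). Thus $(A_1,A_2,L\cup a)$ is a pencil of $M$, and its centre completes the theta-graph.

In $M^+/p$, we may assume that $r(L)\geq2$. In $M$, each $A_i\cup A_j$ is either a circuit that does not span $L$, or an independent set that spans $L$. If all three span $L$, then, by (\ref{two}), $L$ contains a centre. If at least two are circuits, then the union of the arcs has rank four in $M$, so $(A_1,A_2,A_3)$ is a pencil of $M$. If only $A_1\cup A_2$ is a circuit, then the union has rank five, so $r(A_3\cup L)=3$ and $(A_1,A_2,A_3\cup L)$ is a pencil of $M$. In the last two cases, the centre lies in $\cl(A_1\cup A_2)$, so it is not a loop of $M^+/p$.
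\end{proof}

We can now explain the form of Theorem~\ref{main}. By Proposition~\ref{principal}, whirls are in $\mathcal{H}_3$. They are $3$-connected and have no large cliques, so Theorem~\ref{highconn} fails for $3$-connected matroids. The matroids $M^+(K_n)$ show that the flat $X$ is needed. Both excluded minors are needed too. Adding a point freely to every line of a free matroid gives a bicircular matroid with no $U_{5,7}$-minor and no $M(K_4)$-minor. The truncation of a binary projective geometry has no $U_{2,8}$-minor, and its simplified contractions of rank at least four are neither projective nor Dowling geometries. Both families are round and hereditarily $\Theta_3$-closed. Finally, every rank-two contraction of $PG(r-1,3)$ has four points, so the duals of these geometries are vacuously $\Theta_3$-closed. They have unbounded branch-width and, for $r\geq3$, no triangles.

The remaining results in this section construct cliques and projective geometries without using a representation of $M$.

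\begin{lemma}
\label{triangles}
Let $N$ be $M(K_n)$ or a projective geometry. If a map $\varphi\colon E(N)\to E(M)$ takes triangles to triangles and its image has rank $r(N)$, then it is an isomorphism onto a restriction of $M$.
\end{lemma}

\begin{proof}
Closures in $N$ are obtained by repeatedly completing triangles, so $\varphi(\cl_N(A))\subseteq\cl_M(\varphi(A))$ for all $A$. Hence each basis of $N$ maps bijectively to a basis of the image, and dependent sets map to dependent sets.
\end{proof}

\begin{lemma}
\label{graph}
Let $G$ be a simple $3$-connected graph. An $M(G)$-restriction of a $\Theta_3$-closed matroid extends to a clique with vertex set $V(G)$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be non-adjacent, let $P_1,P_2,P_3$ be internally disjoint $(u,v)$-paths, and let $e$ be a centre of this pencil. It suffices to show that the restriction to $E(G)\cup e$ is $M(G+uv)$. For every $(u,v)$-path $P$, counting vertices gives $\sqcap(P_1\cup P,P_2\cup P)=r(P)$, so $e\in\cl(P)$.

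For a spanning tree $T$, let $C_T$ be the circuit in $T\cup e$ and let $P_T$ be the $(u,v)$-path in $T$. Then $C_T\subseteq P_T\cup e$, with equality when $T\supseteq P_1$. Suppose equality holds for $T$, and let $T'=(T-f)\cup g$ be another spanning tree. If $f\notin P_T$, equality clearly holds for $T'$. Otherwise, let $D$ be the cycle in $T\cup g$. By strong circuit elimination, $C_{T'}$ contains $C_T\triangle D$, which is $P_{T'}\cup e$. Thus equality holds for all spanning trees, and this determines the extension.
\end{proof}

The next lemma plays the role of~\cite[Lemma~3.3]{CO}.

\begin{lemma}
\label{cone}
Let $R$ be a restriction of a $\Theta_3$-closed matroid $M$, where $r(R)\geq3$ and $R$ is a clique or a projective geometry over a field. Let $\{e_{12},e_{13},e_{23}\}$ be a triangle of $R$. Suppose $d_1,d_2,d_3\notin\cl(R)$ and each $\{d_i,d_j,e_{ij}\}$ is a triangle. Then $R\cup\{d_1,d_2,d_3\}$ is contained in a clique or a projective geometry, respectively, of rank $r(R)+1$.
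\end{lemma}

\begin{proof}
Represent $R$ as the set of directions $[u-v]$ determined by a subset $V$ of a vector space. Here $V$ is affinely independent if $R$ is a clique, and is the whole space otherwise. Choose affinely independent $v_1,v_2,v_3$ in $V$ with $[v_i-v_j]=e_{ij}$, and put $d(v_i)=d_i$. Extend $d$ to a maximal subset $U$ of $V$ so that $\{d(u),d(v),[u-v]\}$ is a triangle for all distinct $u,v\in U$. No $d(u)$ is in $\cl(R)$.

Suppose $w\in V-U$ and $U\cup w$ is not contained in an affine plane. For $u\in U$, let $L_u$ be the line of $M$ through $d(u)$ and $[u-w]$. It meets $\cl(R)$ only in the point $[u-w]$, and $L_u\cup L_v$ is spanned by $\{d(u),[u-w],[v-w]\}$. Choose $u_1,u_2,u_3$ in $U$ with the directions $[u_i-w]$ independent. The lines $L_{u_i}$ form a pencil, and its centre $x$ is not in $\cl(R)$. Every $L_u$ contains $x$, since otherwise the plane $\cl(L_u\cup x)$ would contain all three $L_{u_i}$. Moreover, $x$ is not parallel to $d(u)$. If it were, then, for an $i$ with $[u_i-w]\neq[u-w]$, the line $L_{u_i}$ would contain the distinct points $[u_i-w]$ and $[u_i-u]$. So we may put $d(w)=x$, a contradiction.

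Hence $U$ contains every member of $V$ outside the affine plane through $v_1,v_2,v_3$. There is such a member, so $U$ lies in no affine plane, and therefore $U=V$. Now apply Lemma~\ref{triangles} to $R\cup d(V)$.
\end{proof}

A \emph{lift} of a clique $K$ of $M/C$ is a clique of $M$ on the same vertex set whose edges are parallel in $M/C$ to the corresponding edges of $K$.

\begin{lemma}
\label{lift}
Let $M\in\Hl$ and let $K$ be a clique of $M/C$.
\begin{itemize}
\item[(i)] If $K[U]$ is a clique of $M$ and $|U|>2\ell$, then $K$ has a lift containing $K[U]$.
\item[(ii)] If $K$ has at least $2\ell^3+3$ vertices, then $K$ has a lift.
\end{itemize}
\end{lemma}

\begin{proof}
By induction, we may assume that $C$ consists of one non-loop $c$. For (i), take a vertex $y\notin U$. In $M/K[U]$, the edges $yu$ with $u\in U$ lie on a line through $c$ and avoid $\cl(\{c\})$. So three of them, say $yu_1,yu_2,yu_3$, are parallel there. Each $\{yu_i,yu_j,u_iu_j\}$ is a triangle of $M$; otherwise it spans $c$, and then $yu_i$ spans $c$ in $M/K[U]$. Lemma~\ref{cone} gives a clique of $M$ on $U\cup y$, and this clique does not span $c$. Its edge joining $y$ to a further vertex $u$ is spanned by both $\{yu_1,u_1u\}$ and $\{yu_2,u_2u\}$, so it is parallel to $yu$ in $M/c$. Substitute these edges into $K$ and repeat.

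For (ii), fix vertices $x_0,x_1,x_2$, let $W$ be the set of other vertices, and let $S=\{x_0w:w\in W\}$. For each $i$ in $\{1,2\}$, the edges $x_iw$ fall into at most $\ell$ parallel classes of $M/S$. Choose a $2\ell$-element subset $W'$ of $W$ on which both classes are constant. Let $G$ be the complete bipartite graph between $\{x_0,x_1,x_2\}$ and $W'$. Then $S\cup E(G)$ has rank $|W|+2$ in both $M$ and $M/c$. So $E(G)$ does not span $c$, and $M|E(G)=M(G)$. By Lemma~\ref{graph}, $G$ extends to a clique of $M$. This is a lift of $K[V(G)]$, since corresponding edges are spanned by the same two internally disjoint paths of $G$. Now apply (i).
\end{proof}

\section{The Matroids with a Spanning Clique}
\label{spanning}

From now on, $\ell$ is fixed and all constants may depend on it. This section proves the following result, which takes the place of~\cite[Proposition~3.2]{CO}.

\begin{theorem}
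\label{spanningthm}
There are integers $k_1$ and $n_1$ such that every member of $\Hl$ having a spanning clique and rank at least $n_1$ is a $k_1$-geometry.
\end{theorem}

Let $R$ be a restriction of $M$ that is free or is a projective geometry, and let $Z$ be a circuit of $M/R$. Every two flats of $R$ form a modular pair. By contracting all but one element of $Z$, we see that there is a least flat $S$ of $R$ for which $Z$ is dependent in $M/S$. We call $S$ the \emph{support} of $Z$. Likewise, the support $\sigma(e)$ of an element $e$ of $\cl(R)$ is the least flat of $R$ that spans $e$.

A \emph{scaffold} is a restriction $R$ that is a star of a clique or a projective geometry over a field, and for which all supports have rank at most $2\ell$. Every basis of a scaffold is a star of some clique. We shall first find a scaffold, and then show that most of its hyperplanes span modular hyperplanes. Both steps use the next lemma.

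\begin{lemma}
\label{twins}
Let $B$ be a star of a clique in a member $M$ of $\Hl$. Let $Y,T_1,\dots,T_m,\{b_1\},\dots,\{b_m\}$ be disjoint subsets of $B$, where $|Y\cup T_i|<t$ for all $i$, and $m\geq t\ell^t$. For each $i$, let $e_i$ and $f_i$ be non-parallel elements of $\cl(Y\cup T_i\cup b_i)-\cl(Y\cup T_i)$. Then, for some $i$, the line through $e_i$ and $f_i$ meets $\cl(Y\cup T_i)$ in a point.
\end{lemma}

\begin{proof}
Keep $\ell^t$ indices for which the sets $T_i$ have the same size, $h$, and order each of these sets. Let $J_{ij}$ be the matching in the clique that completes corresponding members of $T_i$ and $T_j$ to triangles. Let $W_i$ consist of all the elements $e_j$ together with the sets $J_{ij}$ for $j\neq i$. Then $Y\cup T_i\cup W_i$ is independent, and $W=\cl(W_i)$ does not depend on $i$. Since $f_i$ is spanned by $Y\cup T_i\cup e_i$ but not by $e_i$, it is not in $W$.

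In $M/W$, all the $f_i$ are spanned by a set of fewer than $t$ elements. By Kung's bound, we may assume that $f_1$ and $f_2$ are parallel there. Exchange $f_2$ for a member of $Y\cup T_2$ in the independent set $Y\cup T_2\cup W_2$. The fundamental circuit of $f_1$ with respect to the resulting set lies in $W_2\cup\{f_1,f_2\}$, and it avoids $e_j$ and $J_{2j}$ for $j\neq1,2$. Hence $f_1\in\cl(\{e_1,e_2,f_2\}\cup J_{12})$. Now let
\[
A_1=Y\cup T_1,\qquad A_2=\{e_1,f_1\},\qquad A_3=\{e_2,f_2\}\cup J_{12}.
\]
With $y=|Y|$, these sets have ranks $y+h$, $2$, and $h+2$. The sets $A_1\cup A_2$, $A_1\cup A_3$, and $A_2\cup A_3$ have ranks $y+h+1$, $y+2h+1$, and $h+3$, and the union of all three has rank $y+2h+2$. So they form a pencil, whose centre is the required point.
\end{proof}

Say that a simple matroid satisfies the \emph{projective axioms} if every line has at least three points and every two coplanar lines meet.

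\begin{lemma}
\label{veblen}
Let $B$ be a star of a spanning clique $K$ in a simple $\Theta_3$-closed matroid $M$. Suppose $\cl(B-b)$ is modular for all $b\in B$.
\begin{itemize}
\item[(i)] If $r(M)\geq4$ and $M$ satisfies the projective axioms, then $M$ is a projective geometry over a finite field.
\item[(ii)] If every two disjoint edges of $K$ lie in a triangle of $M$, and $b$ and $b'$ are distinct members of $B$, then $M|\cl(B-\{b,b'\})$ satisfies the projective axioms.
\end{itemize}
\end{lemma}

\begin{proof}
Take supports in $B$. In (i), the points and lines of $M$ form a projective space $P$. Each element $e\notin B$ is on a line joining a member of $\sigma(e)$ to an element with smaller support, so $B$ spans $P$. Every spanning set of $P$ spans $M$, so $r(P)=r(M)$. Lemma~\ref{triangles} and the Veblen--Young theorem now give (i).

For (ii), let $F=\cl(B-\{b,b'\})$. We first show the following.

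\begin{sublemma}
\label{third}
For each $e\in F$, both $\{e,b\}$ and $\{e,b'\}$ lie in triangles.
\end{sublemma}

Take $a\in\sigma(e)$, and let $\{a,b',g\}$ be a triangle of $K$. The line through $e$ and $g$ meets $\cl(B-a)$ in a third point, $e'$. The edges $g$ and $b$ are disjoint, so their line has a third point, $x$. In the plane spanned by $\{e,g,b\}$, the line through $e'$ and $x$ avoids $e$ and $b$. It meets $\cl(B-b')$, whose intersection with this plane is the line through $e$ and $b$. By symmetry, \ref{third} follows.

Let $L_1$ be the line through distinct elements $e$ and $f$ of $F$. Take triangles $\{e,b,w\}$, $\{f,b,v\}$, and $\{f,b',w'\}$. The line through $w$ and $v$ meets $\cl(B-b)$ in a third point of $L_1$. Now let $L_2$ be another line in $F$ that is coplanar with $L_1$. Put $W=\{w,w'\}$ and $L=\cl(\{b,b'\})$. Then $L$ is modular, $r(L_2\cup W)=4$, and $r(L_2\cup W\cup L)=5$. So $L$ contains an element $z$ of $\cl(L_2\cup W)$. As $r(W\cup L)=4$, the set $W\cup z$ has rank three. Its union with either $L_i$ has rank four, and its union with both has rank five. Thus $(L_1,L_2,W\cup z)$ is a pencil, so $L_1$ meets $L_2$.
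\end{proof}

A \emph{diagonal point} of a $4$-cycle $abcd$ in a clique $K$ is a non-loop of $M$ in $\cl(\{ab,cd\})\cap\cl(\{bc,ad\})$. Such extensions of cliques also appear in~\cite{GN1}. For a subset $P$ of the vertex set $V$ of $K$, write $H(P)=K[P]\cup K[V-P]$. Given a circuit $Z$ of $M/K$, call $P$ \emph{even} if $Z$ is dependent in $M/H(P)$.

\begin{lemma}
\label{even}
If $M$ is $\Theta_3$-closed and no $4$-cycle of $K$ has a diagonal point, then the even sets form a Boolean algebra of subsets of $V$.
\end{lemma}

\begin{proof}
Take $z\in Z$ and let $M'=M/(Z-z)$. Then $K$ is a clique of $M'$, and $P$ is even exactly when $z\in\cl_{M'}(H(P))$. So $V$ is even, as are complements of even sets. Let $P$ and $Q$ be even, and put $W=H(P)\cap H(Q)$. Since $W\subseteq H(P\cap Q)$, it suffices to show that $z\in\cl_{M'}(W)$.

If one of $P\cap Q$, $P-Q$, $V-(P\cup Q)$, and $Q-P$ is empty, then this holds because $H(P)$ and $H(Q)$ form a modular pair. Otherwise, choose vertices $a,b,c,d$ from these four sets, in order. Then $W\cup\{ab,cd\}$ spans $H(P)$, and $W\cup\{bc,ad\}$ spans $H(Q)$. If $z\notin\cl_{M'}(W)$, then $(Z\cup W,\{ab,cd\},\{bc,ad\})$ is a pencil of $M$, and its centre is a diagonal point.
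\end{proof}

\begin{proposition}
\label{scaffold}
Let $K$ be a clique of sufficiently large rank in a member $M$ of $\Hl$. Then $M$ has a scaffold $R$ with $\cl(R)=\cl(K)$. If some $4$-cycle of $K$ has a diagonal point, then $R$ can be taken to be a projective geometry.
\end{proposition}

\begin{proof}
Suppose first that there is no diagonal point, and let $R$ be the star at a vertex $o$. Keep the notation of the last proof. The support of $Z$ consists of the edges $ov$ for which $\{v\}$ is not even. Let $U$ contain one vertex from each atom of the Boolean algebra, and put $t=|V-U|$. The support then has size at most $2t$. No non-empty subset of $V-U$ is even. So, in $M'/K[U]$, the element $z$ lies freely in the span of a clique of rank $t$. If $t\geq2$, then $z$ and a Hamilton cycle of that clique form $U_{t,t+2}$. Hence $t<\ell$, and $R$ is a scaffold.

Now suppose $abcd$ has a diagonal point $x$. For each fifth vertex $d'$, the triple $(\{ab,cd'\},\{bc,ad'\},\{x,dd'\})$ is a pencil, so $abcd'$ has a diagonal point. By repeating this, we find that every $4$-cycle has one. Thus every two disjoint edges of $K$ lie in a triangle.

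Take $6\ell^6$ disjoint $6$-element subsets of a star. By Lemma~\ref{twins} with $Y=\emptyset$, one of them, $B$, has the property that $\cl(B-b)$ is modular in $M|\cl(B)$ for all $b\in B$. By the two parts of Lemma~\ref{veblen}, four elements of $B$ span a flat whose simplification is a projective geometry. We choose this simplification to contain the corresponding five-vertex subclique. Applying Lemma~\ref{cone} to each other vertex of $K$ in turn gives a projective geometry $R$ with $\cl(R)=\cl(K)$.

Let $Z$ be a circuit of $M/R$ whose support $S$ has rank $t\geq2$, and take $z\in Z$. In $M/(Z-z)$, the element $z$ and a spanning circuit of $S$ form $U_{t,t+2}$. Again $t<\ell$, so $R$ is a scaffold.
\end{proof}

We need the Erd\H{o}s--Rado sunflower lemma for flats. Flats $S_1,\dots,S_m$ of $R$ form a \emph{sunflower} with \emph{kernel} $Y$ if they all contain the flat $Y$ and are mutually skew in $R/Y$.

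\begin{lemma}
\label{sunflower}
Let $R$ be free or be a projective geometry over a field of order at most $\ell$. Every sequence of flats of $R$ of rank at most $t$ that is long enough in terms of $\ell$, $t$, and $m$ has $m$ terms that form a sunflower.
\end{lemma}

\begin{proof}
Take a maximal mutually skew collection of terms. If it has fewer than $m$ members, then its span has fewer than $\ell^{mt}$ points and, by modularity, meets every other term. So many terms share a point. Contract it, simplify, and apply induction on $t$.
\end{proof}

\begin{proposition}
\label{modular}
There is an integer $k_1$ with the following property. If $R$ is a spanning scaffold in a member $M$ of $\Hl$, then $R$ has a flat $X$ of rank at most $k_1$ such that $\cl_M(H)$ is modular for every hyperplane $H$ of $R$ containing $X$.
\end{proposition}

\begin{proof}
Define flats $S_1,S_2,\dots$ of $R$ as follows. If possible, choose a hyperplane $H_i$ of $R$ containing $S_1,\dots,S_{i-1}$ whose closure is not modular. Let $e_i$ and $f_i$ span a line that has no point in $\cl(H_i)$, and let $S_i$ be the flat of $R$ spanned by $\sigma(e_i)\cup\sigma(f_i)$. Then $r(S_i)\leq4\ell$ and $S_i\not\subseteq H_i$. It suffices to bound the length of this sequence, for we may then take $X$ to be its span.

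A long sequence contains a large sunflower. After its first member is discarded, the kernel lies in $H_i$ for each remaining member $S_i$. Take a basis $Y$ of the kernel, extend it by $T_i$ to a basis of $S_i\cap H_i$, and extend this by one element $b_i$ to a basis of $S_i$. All of these sets lie in a common basis of $R$, which is a star of a clique. This contradicts Lemma~\ref{twins}.
\end{proof}

The next result is due to Kahn and Kung~\cite{KK1}; see also~\cite{BBB}.

\begin{lemma}
\label{kahnkung}
Let $B$ be a basis of a simple matroid $N$ of rank at least four. Suppose that the lines spanned by pairs from $B$ cover $E(N)$ and that each has at least three points. Suppose also that, for all distinct $a,b,c\in B$ and all triangles $\{a,b,x\}$ and $\{a,c,y\}$, the line through $x$ and $y$ meets the line through $b$ and $c$. Then $N$ is a Dowling geometry over a group.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{spanningthm}]
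Take $R$ and $X$ from Propositions~\ref{scaffold} and~\ref{modular}. The flat $\cl(X)$ is an intersection of modular hyperplanes, so it is modular. Let $N$ be a simplification of $M/X$ containing a simplification $R'$ of $R/X$. Then $R'$ is a spanning scaffold of $N$, and all of its hyperplanes span modular hyperplanes of $N$. By choosing $n_1$ large, we may assume that $r(N)\geq8\ell+2$.

Suppose $R'$ is a projective geometry. Any four elements of $N$ are spanned by at most $8\ell$ members of some basis of $R'$, and this basis is a star of a clique inside $R'$. By Lemma~\ref{veblen}(ii), $N$ satisfies the projective axioms. So, by Lemma~\ref{veblen}(i), it is a projective geometry.

Now suppose $R'$ is a star.

\begin{sublemma}
\label{eliminate}
If $e$ and $f$ are distinct elements of $N$ with $\sigma(e)\cap\sigma(f)=\{b\}$, then their line contains an element with support $(\sigma(e)\cup\sigma(f))-b$.
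\end{sublemma}

Let $g$ be the point where the line meets $\cl(R'-b)$. Each of $e$, $f$, and $g$ is spanned by the other two, so each support is contained in the union of the other two. This gives \ref{eliminate}.

Let $e$ have a support of maximum size, $j$. Applying \ref{eliminate} with edges of the clique, we can replace the members of a support one at a time by unused members of $R'$. So some element $f$ has a support of size $j$ that meets $\sigma(e)$ in exactly one element. A further application gives $2j-2\leq j$, so $j=2$. By \ref{eliminate} and Lemma~\ref{kahnkung}, $N$ is a Dowling geometry. Its group has odd order by Proposition~\ref{dowling}.
\end{proof}

The last two results of this section sharpen Theorem~\ref{spanningthm} over finite fields.

\begin{proposition}
\label{count}
For each prime power $q$, the number of non-isomorphic simple rank-$r$ $GF(q)$-representable members of $\mathcal{H}_q$ with a spanning clique is bounded independently of $r$.
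\end{proposition}

\begin{proof}
We may assume that $r$ is large. Take $R$ and $X$ as above, let $B_0$ be a basis of $X$, and extend it by $B_1$ to a basis of $R$. Represent $M$ with $B_0\cup B_1$ as the standard basis. If $R$ is a star, scale so that the other edges of its clique are differences of basis vectors, let $\Omega=B_1$, and let $G$ be the symmetric group on $\Omega$. Otherwise, scale so that $R$ consists of the points over a subfield $\mathbb{F}$, let $\Omega$ be the $\mathbb{F}$-span of $B_1$, and let $G$ be the general linear group of $\Omega$ over $\mathbb{F}$. In both cases, $G$ acts linearly on $GF(q)^r$, fixing $B_0$. Let $\widehat E$ be the set of scalar multiples of the vectors representing $E(M)$, and put $s=2q$.

We show that $\widehat E$ is $G$-invariant. Take $x\in\widehat E$ and $g\in G$. Then $x$ is spanned by $B_0$ and independent vectors $u_1,\dots,u_s$ from $\Omega$. Choose $w_1,\dots,w_s$ in $\Omega$ independent modulo the span of all the $u_i$ and $gu_i$. There is a linear functional $h_i$, whose kernel is spanned by a hyperplane of $R$, that is $1$ on $u_i$ and is $0$ on $B_0$, on the other $u_j$, and on every $w_j$. This hyperplane spans a modular flat, and $u_i-w_i\in\widehat E$. So the map $y\mapsto y-h_i(y)(u_i-w_i)$ takes $\widehat E$ into itself. Together, these maps replace each $u_i$ by $w_i$ in $x$. In the same way, we can then replace each $w_i$ by $gu_i$. Hence $gx\in\widehat E$.

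Every orbit in $\widehat E$ meets the span of $B_0$ and $s$ fixed members of $B_1$. Thus, for given $r$, the matroid $M$ is determined by $|B_0|$, the type of $G$, and a subset of $GF(q)^{|B_0|+s}$.
\end{proof}

\begin{proposition}
\label{ternary}
For large $r$, the simple ternary rank-$r$ members of $\mathcal{H}_3$ with a spanning clique are the four matroids in Theorem~\ref{fields}.
\end{proposition}

\begin{proof}
Represent a spanning clique $K$ of such a matroid $M$ by the differences $v_i-v_j$ of unit vectors, so that every element has coordinate sum zero. If there is a diagonal point, then $M\cong PG(r-1,3)$ by Proposition~\ref{scaffold}. So assume there is none. By Lemma~\ref{even}, the sets of coordinates on which an element sums to zero are closed under intersection. In particular, no two of them meet in a single non-zero coordinate. It follows that each element outside $K$ is a multiple of some $t_{abc}=v_a+v_b+v_c$.

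Each of $\{t_{123},t_{345}\}$ and $\{t_{123},t_{456},36\}$ forms a pencil with $\{14,25\}$ and $\{15,24\}$, which would give a diagonal point. Hence any two triples that occur in $M$ share two vertices. If $t_{123}$ and $t_{124}$ occur, then, for each further vertex $j$, the pencil $(\{t_{123},3j\},\{t_{124},4j\},\{12,1j\})$ shows that $t_{12j}$ occurs. So $M$ has no triples, one triple, or exactly the triples containing a fixed pair. These cases give the first three matroids in the list. Conversely, all four matroids are ternary, have spanning cliques, and are hereditarily $\Theta_3$-closed by Propositions~\ref{dowling} and~\ref{principal} and modularity.
\end{proof}

\section{Enlarging a Clique}
\label{enlarging}

This section shows that the rest of a matroid in $\Hl$ is only weakly attached to a large clique that cannot be enlarged.

\begin{theorem}
\label{bridge}
There is an integer $k_2$ with the following property. Let $R$ be a scaffold in a member $M$ of $\Hl$, and let $F=\cl(R)$. If $M/F$ has a component $A$ with $\lambda_M(A)>k_2$, then $M$ has a clique of rank $r(F)+1$ whose closure contains $F$.
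\end{theorem}

A \emph{$d$-tuft} is a pair $(C,D)$ in which $C$ is independent in $M/R$, and $D$ is a $d$-element independent set of $M/C$ whose members are parallel non-loops of $M/(R\cup C)$. Theorem~\ref{bridge} is immediate from the next two lemmas. In both, we use the fact that $R$ remains a scaffold in $M/C$ when $C$ is independent in $M/R$. This holds because each circuit of $M/(R\cup C)$ extends, by elements of $C$, to a circuit of $M/R$.

\begin{lemma}
\label{usetuft}
If $M$ has a $d$-tuft with $d$ sufficiently large, then $M$ has a clique of rank $r(F)+1$ whose closure contains $F$.
\end{lemma}

\begin{proof}
Let the tuft be $(C,\{e_0,e_1,\dots,e_{d-1}\})$, and let $S_i$ be the support of $\{e_0,e_i\}$ in $M/C$. By Lemma~\ref{sunflower}, we may restrict attention to a large sunflower of these supports. Since the $e_i$ are independent in $M/C$, at most $2\ell$ of the $S_i$ equal the kernel; discard these. Let $Y$ be a basis of the kernel, and extend it by a set $T_i$ and one further element $b_i$ to a basis of $S_i$. These sets lie in a basis of $R$, which is the star at a vertex $o$ of a clique $K$. Write $b_i=ou_i$, and let $U$ be the set of the vertices $u_i$.

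Obtain $N$ from $M/C$ by contracting all the $T_i$. In $N$, the set consisting of $Y$, $e_0$, and the $b_i$ is independent, and each $Y\cup\{e_0,b_i,e_i\}$ is a circuit. So the $e_i$ are pairwise non-parallel and lie outside $\cl_N(R)$. In $N/K[U]$, they are non-loops spanning a flat of rank at most $2\ell+2$. By Kung's bound, there is a set $I$ of $2\ell+1$ indices for which they are parallel in $N/K[U]$.

Take distinct $i,j\in I$. In $N$, the set $Y\cup\{e_i,b_i\}\cup\{u_iu:u\in U-u_i\}$ is independent. Its subsets $e_i\cup\{u_iu:u\in U-u_i\}$ and $Y\cup\{e_i,b_i,u_iu_j\}$ both span $e_j$. Hence $\{e_i,e_j,u_iu_j\}$ is a triangle of $N$. By Lemma~\ref{triangles}, the elements $e_i$ with $i\in I$ extend $K[\{u_i:i\in I\}]$ to a clique of $N$ with one more vertex. Lift this clique to $M$ using Lemma~\ref{lift}(i). The new edges are outside $F$, so Lemma~\ref{cone} enlarges $K$.
\end{proof}

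\begin{lemma}
\label{findtuft}
For each $d\geq2$, there is an integer $k_2$ such that, if $M/F$ has a component $A$ with $\lambda_M(A)>k_2$, then $M$ has a $d$-tuft.
\end{lemma}

\begin{proof}
As $A$ is a component of $M/F$, we have $\lambda_M(A)=\sqcap(A,R)$. Choose disjoint subsets $C$ and $A'$ of $A$, with $|A'|$ minimum, such that $C$ is independent in $M/R$, the matroid $N=(M/(R\cup C))|A'$ is connected of non-zero rank, and
\[
r_{M/C}(A')-r(N)>k_2.
\]
A tuft of $M/C$ gives a tuft of $M$, so we may assume that $C=\emptyset$. Take $k_2\geq d$ and suppose there is no $d$-tuft. Then $r(N)\geq2$. Contracting an element $a$ of $A'$ preserves the displayed difference, so $N/a$ is disconnected. Therefore $N\del a$ is connected~\cite[Theorem~4.3.1]{oxley}, and minimality gives $r_M(A'-a)<r_M(A')$. We deduce that $A'$ is independent in $M$ and that $r^*(N)>k_2$. Moreover, $N$ has no $U_{1,d}$-minor, for such a minor would give a $d$-tuft. Let $m=2\ell^{4\ell+1}(2d+1)$.

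\begin{sublemma}
\label{comb}
If $k_2$ is large enough, then $N$ has a minor consisting of a circuit $\{z,a_1,\dots,a_m\}$ and elements $b_1,\dots,b_m$ with $b_i$ parallel to $a_i$.
\end{sublemma}

Consider the bipartite fundamental graph of $N$ with respect to a basis $B$. It is connected, and its induced subgraphs are fundamental graphs of minors of $N$. Delete vertices of $B$ for as long as the graph stays connected. The resulting graph $G$ has more than $k_2$ vertices, so it has a long induced path or a vertex of large degree. An induced path that has $d$ vertices in $B$, including both ends, gives a $U_{1,d}$-minor when its other vertices are contracted. A vertex in $B$ of degree at least $d$ also gives a $U_{1,d}$-minor. So some $z\notin B$ has neighbours $a_1,\dots,a_m$. Each $a_i$ is a cut vertex of $G$, so it has a neighbour $b_i$ in a component of $G-a_i$ avoiding $z$. Then $b_i$ is adjacent to no other $a_j$, and \ref{comb} holds.

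By contracting an independent set of $N$, we may assume that this minor is a restriction of $M/R$. Its ground set remains independent in $M$. Let $S_i$ be the support of $\{a_i,b_i\}$. Contracting all the $S_i$ reduces the rank of $\{a_1,b_1,\dots,a_m,b_m\}$ by $m$, so their union has rank at least $m$. Let $(S_i:i\in I)$ be a minimal subfamily with the same span. Then $|I|\geq\ell^{4\ell}(2d+1)$. For each $i\in I$, some hyperplane $H_i$ of $R$ contains $S_j$ for all $j\in I-i$ but does not contain $S_i$. Let $Z=\{z,a_1,\dots,a_m\}$, and obtain $Z'$ from $Z$ by replacing $a_i$ by $b_i$ for all $i\in I$. The supports of $Z$ and $Z'$ span a flat $S$ of $R$ of rank at most $4\ell$.

\begin{sublemma}
\label{isprojective}
$R$ is a projective geometry.
\end{sublemma}

Suppose $S\subseteq H_i$. In $M/H_i$, both $Z$ and $Z'$ are circuits, and $a_j$ is parallel to $b_j$ for all $j\in I-i$. So $Z-a_i$ spans $\{a_i,b_i\}$ there. That pair is independent in $M/H_i$ but not in $M/R$, so it spans $R$ in $M/H_i$. This is impossible since $Z-a_i$ is independent in $M/R$. Thus more than $4\ell$ hyperplanes of $R$ fail to contain $S$, so $R$ is not free, and \ref{isprojective} holds.

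Write $H_i$ as the kernel of a linear functional $h_i$. There is a subset $J$ of $I$ of size $2d+1$ whose functionals all agree on $S$.

\begin{sublemma}
\label{newpoints}
For distinct $i,j\in J$, the pair $\{a_i,a_j\}$ lies in a triangle of $M/R$.
\end{sublemma}

Let $H$ be the kernel of $h_i-h_j$. It contains $S$ and every $S_g$ with $g\in I-\{i,j\}$, but it contains neither $S_i$ nor $S_j$. Put $W=Z-\{a_i,a_j\}$. In $M/H$, both $W\cup\{a_i,a_j\}$ and $W\cup\{b_i,b_j\}$ are circuits. Since $\{a_i,b_i\}$ spans the rank-one set $R$ there, $\{a_i,a_j,b_i,b_j\}$ has rank three and its union with $W$ has rank $|W|+2$. Hence $(\{a_i,a_j\},\{b_i,b_j\},W)$ is a pencil of $M/H$. Its centre is not a loop of $M/R$, because $\{a_i,a_j\}$ is independent in $M/R$. As $W$ spans neither $a_i$ nor $a_j$ in $M/R$, the centre is parallel to neither. This proves \ref{newpoints}.

We may assume that $1\in J$. For $j\in J-1$, let $\{a_1,a_j,c_j\}$ be a triangle of $M/R$. We now choose $d$ indices $j$ one at a time, together with elements $x_j\in\{a_j,b_j\}$, so that the set $P$ of all chosen $c_j$ and $x_j$ is independent in $M$. Suppose fewer than $d$ have been chosen. The $2d$ pairs $\{a_j,b_j\}$ with $j\in J-1$ are mutually skew and $r(P\cup a_1)<2d$, so one of these pairs is independent in $M/(P\cup a_1)$. Its index $j$ is new. Also $c_j$ is not spanned by $P\cup a_1$, even in $M/R$. Choose $x_j$ so that it is not parallel to $c_j$ in $M/(P\cup a_1)$. This completes the step.

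After the chosen $x_j$ are contracted, the chosen $c_j$ are independent, and they all become parallel to $a_1$ when $R$ is contracted too. So we have a $d$-tuft, a contradiction.
\end{proof}

\section{The Main Results}
\label{mainsec}

It remains to find cliques and to arrange them in a tree. For $\theta\geq1$, a \emph{$\theta$-tangle} of $M$ is a collection $\T$ of sets $A$ with $\lambda(A)\leq\theta$ such that
\begin{itemize}
\item[(T1)] if $\lambda(A)\leq\theta$, then $A$ or $E-A$ is in $\T$;
\item[(T2)] no three members of $\T$, not necessarily distinct, cover $E$; and
\item[(T3)] $E-e\notin\T$ for all $e\in E$.
\end{itemize}
Every singleton is in $\T$. So is every set $A$ with $\lambda(A)\leq\theta$ that is covered by two members of $\T$. A matroid with a $\theta$-tangle has branch-width exceeding $\theta$; see~\cite{GGW2}. We use the grid theorem of Geelen, Gerards, and Whittle~\cite{GGW1} in the following form.

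\begin{theorem}
\label{grid}
For all $\ell$ and $g$, every matroid of sufficiently large branch-width with no $U_{2,\ell+2}$-minor and no $U_{\ell,\ell+2}$-minor has the cycle matroid of the $g\times g$ grid as a minor.
\end{theorem}

The next lemma is an analogue for cliques of the tangle form of the grid theorem~\cite{GGW2}. Its proof, like that of Theorem~\ref{main}, adapts arguments of Robertson and Seymour~\cite{RS}.

\begin{lemma}
\label{tangleclique}
For all $j$ and $n$, there is an integer $\theta\geq j$ such that, if $\T$ is a $\theta$-tangle of a member $M$ of $\Hl$, then $M$ has a clique of rank at least $n$ that is spanned by no member $Y$ of $\T$ with $\lambda(Y)\leq j$.
\end{lemma}

\begin{proof}
We may assume that $n\geq4j+2\ell^3+2$. A large grid has a large $3$-connected minor. So, by Theorem~\ref{grid} and Lemmas~\ref{graph} and~\ref{lift}(ii), we can choose $\theta$ so that every member of $\Hl$ with a $\theta$-tangle has a clique $K$ of rank at least $n$. We argue by induction on $|E(M)|$.

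If $K$ is not as required, take a minimal member $Y$ of $\T$ that spans $K$ and has $\lambda(Y)\leq j$. As $r(Y)>j$, there is an element $e$ in $Y-\cl(E-Y)$. Write $\lambda'$ for $\lambda_{M/e}$. Then $\lambda'$ and $\lambda$ agree on subsets of $E-Y$.

\begin{sublemma}
\label{absorb}
If $P_1\cup P_2\cup P_3=E-e$ and each $\lambda'(P_i)\leq\theta$, then $\lambda(P_i\cup Y)\leq\theta$ for some $i$.
\end{sublemma}

Suppose $\lambda'(P_i\cap Y)<\lambda(Y)$ for all $i$. Then $\lambda(P_i\cap Y)\leq j$, so, by the minimality of $Y$, the set $P_i\cap Y$ does not span $K$. Cliques are round, so its complement spans $K$, and $r(K\cap P_i\cap Y)\leq j$. Also $r(K-Y)\leq j$. Thus $r(K)\leq4j+1$, a contradiction. Hence $\lambda'(P_i\cap Y)\geq\lambda(Y)=\lambda'(Y-e)$ for some $i$. By submodularity, $\lambda'(P_i\cup(Y-e))\leq\theta$. Taking complements gives \ref{absorb}.

Let $\T'$ consist of the subsets $P$ of $E-e$ for which $\lambda'(P)\leq\theta$ and one of $P-Y$ and $P\cup Y$ is in $\T$. Applying \ref{absorb} to a set and its complement shows that $\T'$ satisfies (T1). If three members of $\T'$ cover $E-e$, then, by \ref{absorb}, the union of one of them with $Y$ is in $\T$, and so three members of $\T$ cover $E$. Thus (T2) holds. For $A\in\T$, the set $E-A-e$ is not in $\T'$, since otherwise $A$, $Y$, and a third member of $\T$ would cover $E$. This gives (T3), and shows that $A-e\in\T'$ for all $A\in\T$.

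By induction, $M/e$ has a clique with the required property for $\T'$. By Lemma~\ref{lift}(ii), this clique has a lift, which has the required property for $\T$.
\end{proof}

\begin{corollary}
\label{local}
There is an integer $\theta$ such that, for each $\theta$-tangle $\T$ of a member $M$ of $\Hl$, there is a flat $F$ for which $M|F$ is a $k_1$-geometry and every component of $M/F$ is in $\T$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{tangleclique} with $j=k_2$, and with $n$ large enough for Theorem~\ref{spanningthm} and Proposition~\ref{scaffold}, to get a clique $K$. Let $F$ be a maximal flat that contains $K$ and has a spanning clique. Then $M|F$ is in $\Hl$, so it is a $k_1$-geometry. By Proposition~\ref{scaffold} and Theorem~\ref{bridge}, each component $A$ of $M/F$ has $\lambda_M(A)\leq k_2$. Since $E-A$ spans $K$, it is not in $\T$. Hence $A\in\T$.
\end{proof}

Fix $\theta$ as in Corollary~\ref{local}.

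\begin{proof}[Proofs of Theorems~\ref{highconn} and~\ref{fields}]
Take $k\geq\max\{k_1,3\theta+2\}$. If $\lambda(A)\leq\theta$, then one of $A$ and $E-A$ is spanning, so the other has rank at most $\theta$. It follows that the sets of rank at most $\theta$ form a $\theta$-tangle. Let $F$ be the flat given by Corollary~\ref{local}. A component $A$ of $M/F$ would have rank at most $\theta$ in $M$, while $E-A$ would be non-spanning. This contradicts vertical $k$-connectivity, so $F=E$, and Theorem~\ref{highconn} holds.

In particular, $M$ has a spanning clique. Conversely, a matroid with a spanning clique is round. So Theorem~\ref{fields} follows from Propositions~\ref{count} and~\ref{ternary} once $k$ is increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\max\{k_1,6\theta+1\}$. We claim that every set $Z$ with $|Z|\geq2$ and $\lambda(Z)\leq k$ has a partition into at least two non-empty sets, each with $\lambda\leq k$, such that either
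\begin{itemize}
\item[(a)] there are exactly two parts; or
\item[(b)] for some flat $F$ with $M|F$ a $k$-geometry, the parts are the singletons in $Z\cap F$ and the non-empty intersections of $Z$ with the components of $M/F$.
\end{itemize}

Assume that there is no partition as in (a). Then $\lambda(Z)=k$, since otherwise we could split off one element. Let
\[
\T=\{A\subseteq E:\lambda(A)\leq\theta\text{ and }\lambda(A\cap Z)\leq2\theta\}.
\]
If $\lambda(A)\leq\theta$, then, with $P=Z\cap A$ and $Q=Z-A$,
\[
\lambda(P)+\lambda(Q)-\lambda(Z)=\sqcap_M(P,Q)+\sqcap_{M^*}(P,Q)\leq2\theta.
\]
By our assumption, one of $\lambda(P)$ and $\lambda(Q)$ is at least $k$. So the other is at most $2\theta$, and (T1) holds. Since $\lambda$ is subadditive, a failure of (T2) or (T3) would give $\lambda(Z)\leq6\theta$. Hence $\T$ is a $\theta$-tangle. Take $F$ from Corollary~\ref{local}. Every part described in (b) has $\lambda\leq2\theta<k$, so no part equals $Z$. This proves the claim.

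Start with $Z=E$, and apply the claim repeatedly until only singletons remain. Joining each set to its parts gives a decomposition tree satisfying (i). A vertex of degree exceeding three corresponds to a set $Z$ partitioned as in (b), and its branches are these parts together with $E-Z$. Let $U$ be a union of them. After taking complements if necessary, $U-F=(Z-F)\cap S$ for a union $S$ of components of $M/F$. Therefore
\[
\lambda_{M/F}(U-F)\leq\lambda_{M/F}(Z-F)+\lambda_{M/F}(S)\leq\lambda_M(Z)\leq k,
\]
and (ii) holds.
\end{proof}

\end{document}
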